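# Maxwell-Chern-Simons Q-balls of arbitrarily large charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that Q-balls in Maxwell-Chern-Simons theory have a maximal charge, for which no explanation was found. We prove that there is no such maximum. In an explicit region of parameters, the model has a sharp critical gauge coupling, $e_c^2=\kappa^2/[4(\kappa+1)]$, where $\kappa$ is the ratio of the gauge field mass to the scalar mass. For $e<e_c$ there are Q-balls of arbitrarily large charge that minimize the energy among all configurations, with no symmetry assumed. For $e\ge e_c$ no charge is bound. At the parameters for which a maximal charge near 43000 was reported, a stable Q-ball exists for every $Q\ge1400$. The charge is unbounded there even within the rotationally symmetric ansatz.

**Résumé.** Nous démontrons que, dans un domaine explicite de paramètres, la théorie de Maxwell-Chern-Simons possède un couplage critique. En deçà, il existe des Q-balls stables de charge arbitrairement grande; à partir de ce couplage, aucune charge n'est liée.

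## 1. Introduction

A scalar field with a conserved charge and an attractive self-interaction can form lumps that are lighter than the free quanta of the same total charge. Coleman named them Q-balls [1]; see [2] for a review. When the symmetry is gauged, Coulomb repulsion limits their size in three space dimensions [3] and makes their energy infinite in two. A Chern-Simons term gives the gauge field a mass [4], and Khare and Rao observed that it allows planar gauged Q-balls of finite energy [5].

Our starting point is the work of Deshaies-Jacques and MacKenzie [6,7], who computed these Maxwell-Chern-Simons (MCS) Q-balls in a rotationally symmetric ansatz. Their solutions stopped at a finite charge, about 43000 in their main example, although the energy per unit charge was only 0.854 times the particle mass. They concluded that there is a maximal charge and left its origin open.

Later studies also use symmetric ansätze. Ivashkin, Kim, Nugaev and Shnir [8] computed spinning solutions of the same model on the branch of lower charge. For the pure Chern-Simons model, Loginov [9] reports that the charge can be arbitrarily large only if the potential has degenerate minima. We know of no proof that the MCS energy attains its minimum at any nonzero charge.

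In this paper we show that the minimum is attained at arbitrarily large charges, and we find the coupling at which this ceases to be true. Sections 2 and 3 recall the ungauged argument and explain why it fails with a gauge field. Section 4 describes the model and states the results. Section 5 proves that two distant Q-balls can be arranged to attract, and Section 6 deduces the theorems.

## 2. Ungauged Q-balls

Let $E(Q)$ be the infimum of the energy at charge $Q$. A minimizing sequence may fail to converge by separating into distant pieces. In the concentration-compactness method [10], this is excluded by the binding inequality

$$E(Q)<E(Q_1)+E(Q_2)\qquad\text{whenever } Q_1+Q_2=Q,\quad Q_1Q_2\ne0. \tag{1}$$

Without a gauge field, (1) comes from dilation. Enlarging the area of a planar lump by a factor $t>1$ multiplies its charge by $t$. It does the same to each part of the energy except the gradient term, which is unchanged. The energy per unit charge therefore falls as the lump grows.

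## 3. Gauged Q-balls

With a gauge field, dilation produces terms that grow faster than the charge, and the argument fails for large $Q$. Variational existence results for the three-dimensional Maxwell theory can be found in [11]. For the nonrelativistic Chern-Simons model with a subcritical nonlinearity, Gou and Zhang [12] proved binding at small charge and left large charge open.

We use tunnelling instead. Gontier, Lewin and Nazar [13] obtained binding for nonlinear Schrödinger systems of orthonormal functions from the exponentially small overlap of distant minimizers, and we borrow that strategy. Three difficulties are particular to our problem. Superposition violates Gauss's law. Each lump carries a long-range Aharonov-Bohm potential. Finally, the minimizers are complex and need not be symmetric, so positivity gives no lower bound on their overlap.

## 4. Maxwell-Chern-Simons Q-balls: Generalities

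The model of [6] is

$$\mathcal L=-\tfrac14F_{\mu\nu}^2+\tfrac\kappa2\epsilon^{\alpha\beta\gamma}A_\alpha\partial_\beta A_\gamma+|D_\mu\phi|^2-V(u),\qquad V(u)=u-\tfrac12u^2+\tfrac g3u^3, \tag{2}$$

where $u=|\phi|^2$ and $D_\mu=\partial_\mu+ieA_\mu$. Throughout, $e,\kappa>0$ and $g>3/16$. We put

$$\lambda=\frac{e^2}{\kappa},\qquad \omega_0^2=1-\frac3{16g},\qquad\text{so that } V\ge\omega_0^2u .$$

Let $\Pi=D_0\phi$, and let $a$ and $F$ be $e$ times the vector potential and the electric field. Write

$$D=\nabla-ia,\qquad b=\operatorname{curl}a,\qquad \rho=2\operatorname{Im}(\phi\bar\Pi),\qquad J=2\operatorname{Im}(\bar\phi D\phi).$$

The energy and charge of $U=(\phi,\Pi,a,F)$ are

$$\mathcal E(U)=\int |\Pi|^2+|D\phi|^2+V+\frac{|F|^2+b^2}{2e^2},\qquad \mathcal Q(U)=\int\rho . \tag{3}$$

A *configuration* is a $U$ of finite energy, with $\phi,a\in H^1_{\rm loc}$, that satisfies Gauss's law

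$$\operatorname{div}F+\kappa b=e^2\rho . \tag{4}$$

From now on, $E(Q)$ is the infimum of $\mathcal E$ over all configurations of charge $Q$. Charge conjugation gives $E(-Q)=E(Q)$. A *ground state* is a minimizer with $Q\neq0$. We call it a *stable Q-ball* if (1) also holds. It is then energetically forbidden to decay into other solitons, free quanta, or both.

The ansatz of [6] is

$$\phi=\mathrm e^{-i\omega t}f(r),\qquad eA^0=a_0(r),\qquad a=a_\theta(r)\,\hat\theta . \tag{5}$$

We impose it only in Theorem 3. Two couplings appear in the results:

$$e_c^2=\frac{\kappa^2}{4(\kappa+1)},\qquad e_r^2=\frac{\kappa^2}{4(2\kappa+1)} . \tag{6}$$

**Theorem 1.** *Let $\eta=\inf_{Q>0}E(Q)/Q$.*

*(a) If $e<e_c$ and $16g\kappa^2>3$, then $\eta<1$ and there is a sequence of stable Q-balls with $Q\to\infty$. They are smooth, exponentially localized stationary solutions of the field equations. Their frequencies and their ratios $E/Q$ tend to $\eta$.*

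*(b) Suppose that $\kappa\ge\frac12$ and $g\ge\dfrac{3(\kappa+2)^2}{16\kappa(\kappa+1)}$. If $e\ge e_c$, every configuration of nonzero charge has $\mathcal E>|\mathcal Q|$, and there is no ground state.*

The conditions on $(g,\kappa)$ in (b) imply the one in (a). Under them, the set of stable charges is either unbounded or empty, and $e_c$ is the exact threshold. They hold for the values $(g,\kappa)=(0.5,2)$ of [6], for which $e_c=1/\sqrt3$.

**Theorem 2.** *Let $\kappa>1$, $\mu=3/(2g)$ and $Q>0$. A stable Q-ball of charge $Q$ exists if, for some $q>0$,*

$$\frac{E(q)}q+q\,\Lambda(Q)<1,\qquad \Lambda(Q)=\mu\lambda^2+\frac{1+2\mu e^2/\kappa^2}{Q}. \tag{7}$$

*For small $e$, this holds for all sufficiently large $Q$. For $(e,g,\kappa)=(0.1,0.5,2)$, it holds for every $Q\ge1400$.*

**Theorem 3.** *If $e<e_r$, the ansatz (5) contains smooth, exponentially localized solutions of arbitrarily large charge, with $f>0$, $0<\omega<1$, and $\mathcal E/\mathcal Q$ bounded by a constant less than one. For any smooth, exponentially localized solution of the form (5), the charge $q(r)$ inside radius $r$ satisfies*

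$$\int_1^\infty\frac{q(r)^2}{r^2}\,dr\le\frac{4\pi(\kappa+1)}{e^2}\,\mathcal E . \tag{8}$$

## 5. Maxwell-Chern-Simons Q-balls: Binding

### 5.1 Restoring Gauss's law

Write $v^\perp=(-v_2,v_1)$, $G=(\kappa^2-\Delta)^{-1}$ and $K(x)=x^\perp/(2\pi|x|^2)$. Then $\operatorname{curl}(K*w)=w$ and $\|\nabla K*w\|_2=\|w\|_2$. The Hardy-Littlewood-Sobolev inequality gives $\|K*w\|_4\le C\|w\|_{4/3}$.

Let $X$ be the reflexive space of all $U$ with $\phi\in H^1$, $\Pi,F\in L^2$, $a\in L^4$ and $\nabla a\in L^2$. On $X$, both $\mathcal E$ and $\mathcal Q$ are sums of bounded multilinear forms.

Every configuration is gauge equivalent to one in $X$ whose norm is bounded in terms of its energy. Indeed, $|\nabla|\phi||\le|D\phi|$, so the energy controls $\|\phi\|_4$ and $\|\rho\|_{4/3}$. By (4), the field

$$-\nabla^\perp Gb+e^2\kappa\,K*G\rho-\kappa(GF)^\perp$$

has curl $b$, and it has the required bounds. We take it as $a$; then $\|\nabla\phi\|_2\le\|D\phi\|_2+\|a\|_4\|\phi\|_4$.

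Suppose now that $Y\in X$ violates (4), with defect

$$d=\rho-(\operatorname{div}F+\kappa b)/e^2\in L^{4/3}.$$

Put $w=Gd\in H^1\cap L^{4/3}$ and

$$\mathcal RY=Y+(0,\,0,\,e^2\kappa K*w,\,-e^2\nabla w). \tag{9}$$

This satisfies (4) and has the same charge as $Y$. Expanding (3) gives

$$\mathcal E(\mathcal RY)=\mathcal E(Y)+\int a_0[Y]\,d+e^4\kappa^2\int|K*w|^2u+\frac{e^2}2\int wd, \tag{10}$$

$$a_0[Y]=G\Big(\operatorname{div}F+\kappa b+e^2\kappa\sum_iK_i*J_i\Big)\in L^4 . \tag{11}$$

The last two terms of (10) are $O(\|d\|_{4/3}^2)$ on bounded subsets of $X$.

As a first use of (10), take a configuration $U$ of charge $Q\ne0$ and put $N=\int u$. Replacing $\Pi$ by $\Pi-i\tau\phi$ adds a charge $p=2\tau N$ and creates the defect $2\tau u$. Hence, for every real $p$,

$$E(Q+p)\le\mathcal E(U)+\sigma_Up+\Lambda_Up^2,\qquad
\Lambda_U=\frac{N+4e^4\kappa^2\int|K*Gu|^2u+2e^2\int u\,Gu}{4N^2}, \tag{12}$$

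where $\sigma_U$ does not depend on $p$. Since $Q^2\le4N\|\Pi\|_2^2$, both coefficients are bounded when $\mathcal E(U)$ and $1/|Q|$ are.

### 5.2 Minimizing sequences

**Lemma 1.** *$E$ is continuous and subadditive, and $\omega_0|Q|\le E(Q)\le|Q|$. If $E(Q)<|Q|$, there is a ground state of some charge $q\ne0$ such that $E(Q)=E(q)+E(Q-q)$.*

*Proof.* The lower bound follows from $|\Pi|^2+\omega_0^2u\ge\omega_0|\rho|$. For the upper bound, take $\phi=s^{-1}\varphi(x/s)$ with $\varphi\in C_c^\infty$, $\Pi=\mp i\phi$, $F=0$ and $a=\lambda K*\rho$, and let $s\to\infty$. These bounds and (12) give continuity.

If $U_n\rightharpoonup U$ in $X$ and $U_n'=U_n-U$, we have a splitting of Brezis-Lieb type [14]:

$$\mathcal E(U_n)=\mathcal E(U)+\mathcal E(U_n')+o(1),\qquad \mathcal Q(U_n)=\mathcal Q(U)+\mathcal Q(U_n')+o(1). \tag{13}$$

To see this, note that each cross term contains a factor from $U$, which may be approximated by one of compact support. On that support $\phi_n'$ and $a_n'$ tend to zero in every $L^p$, $p<\infty$. At most one factor in the term converges only weakly, so the term tends to zero.

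For subadditivity, add two configurations and translate one to infinity. The defect tends to zero in $L^{4/3}$, so (10), (13) and continuity give the claim.

Now let $U_n$ be a bounded minimizing sequence with $E(Q)<|Q|$. For every element of $X$,

$$\mathcal E\ge|\mathcal Q|-\tfrac12\|\phi\|_4^4 . \tag{14}$$

Thus $\|\phi_n\|_4\not\to0$. By Lions' lemma [10], a translated subsequence converges weakly to some $U$ with $\phi\ne0$. This limit satisfies (4).

The defect of $U_n'$ is $d_n=-2\operatorname{Im}(\phi_n'\bar\Pi+\phi\bar\Pi_n')$. Its first term tends to zero in $L^{4/3}$. In the second, approximate $\phi$ in $L^4$ by a test function. What remains is a weakly null sequence in $L^2$ with fixed compact support, whose image under $G$ tends to zero in $H^1\cap L^{4/3}$. Hence $\mathcal RU_n'-U_n'\to0$ in $X$. With $q=\mathcal Q(U)$, (13) yields

$$E(Q)\ge\mathcal E(U)+E(Q-q)\ge E(q)+E(Q-q)\ge E(Q).$$

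So $U$ is a minimizer, and $q\ne0$ because $\mathcal E(U)>0=E(0)$. ∎

**Lemma 2.** *Let $U$ be a ground state of charge $Q$, and put $a_0=a_0[U]$. There is a real $\omega$ such that, with $\Omega=\omega-a_0$,*

$$\Pi=-i\Omega\phi,\qquad F=-\nabla a_0,\qquad -D^2\phi+V'(u)\phi=\Omega^2\phi,\qquad \nabla^\perp(\kappa a_0-b)=e^2J . \tag{15}$$

*Moreover,*

$$E(Q+p)\le E(Q)+\omega p+O(p^2). \tag{16}$$

*Proof.* Vary $(\phi,\Pi)$ in $H^1\times L^2$ and $(a,F)$ in $C_c^\infty$. Then $U$ minimizes $\mathcal E\circ\mathcal R$ under the single constraint $\mathcal Q=Q$, whose differential is nonzero. By (10), the multiplier rule reads

$$\delta\mathcal E+\int a_0\,\delta d=\omega\,\delta\mathcal Q .$$

Its four components are (15). It also shows that $\sigma_U=\omega$ in (12). ∎

Equations (4) and (15) are the field equations of (2) for the stationary field $\mathrm e^{-i\omega t}\phi$ with $eA^0=a_0$.

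### 5.3 The tail of a Q-ball

**Lemma 3.** *Let $U\in X$ satisfy (4) and (15), with $a_0=a_0[U]$, $\phi\ne0$ and $|\omega|<1$. Put $k=\sqrt{1-\omega^2}$, and let $0<k'<k$ and $0<\gamma<\min(\kappa,2k)$. There is a gauge in which the fields are smooth, $a=\alpha\nabla\theta+\tilde a$ for $r\ge1$ with $\alpha$ constant, and*

$$\phi,\ D\phi=O(\mathrm e^{-k'r}),\qquad a_0,\ \nabla a_0,\ b,\ \tilde a,\ \operatorname{div}\tilde a=O(\mathrm e^{-\gamma r}). \tag{17}$$

*Write $\phi=r^{-1/2}\sum_mv_m(r)\mathrm e^{im\theta}$. For at least one $m$ there is $c\ne0$ such that $v_m\sim c\,\mathrm e^{-kr}$ and $v_m'\sim-kc\,\mathrm e^{-kr}$.*

*Proof. Decay.* By (4) and (11), $a_0\in W^{2,4/3}+W^{2,4}$, so $a_0$ is bounded and tends to zero at infinity. Kato's inequality gives $\Delta|\phi|\ge(V'-\Omega^2)|\phi|$. Since $V'$ is bounded below, the local estimate for subsolutions shows that $|\phi|$ is bounded and tends to zero. Comparison with $\mathrm e^{-k'r}$ then gives the bound on $\phi$.

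The last equation in (15) now gives $b\in H^1$. Elliptic estimates in a Coulomb gauge on unit discs give smoothness and the bound on $D\phi$.

The function $\psi=\kappa a_0-b$ has gradient $O(\mathrm e^{-2k'r})$. Its limit at infinity is zero because $b\in L^2$, so $\psi=O(\mathrm e^{-2k'r})$. Gauss's law becomes

$$(\kappa^2-\Delta)a_0=e^2\rho+\kappa\psi .$$

As $k'<k$ is arbitrary, $a_0$, $\nabla a_0$, $b$ and $\nabla b$ are $O(\mathrm e^{-\gamma r})$.

The field $\tilde a=-\hat\theta\,r^{-1}\int_r^\infty b(s,\theta)\,s\,ds$ has curl $b$ away from the origin and obeys (17). For $r\ge1$, the difference $a-\tilde a$ is therefore $\alpha\nabla\theta$ plus a gradient, which we gauge away.

*Angular modes.* With $\nu=m-\alpha$, the scalar equation becomes, for $r\ge1$,

$$P_mv_m:=v_m''-k^2v_m-\frac{\nu^2-\frac14}{r^2}v_m=h_m,\qquad \sum_m|h_m|^2\le C\mathrm e^{-2\gamma r}n(r), \tag{18}$$

where $n=\sum_m\big(|v_m|^2+|v_m'|^2+\nu^2|v_m|^2/r^2\big)$.

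The homogeneous equation has Bessel solutions $z_\pm\sim\mathrm e^{\pm kr}$. Variation of constants gives $v_m=c_mz_-+\tilde v_m$, with

$$|\tilde v_m(r)|+|\tilde v_m'(r)|\le C_m\int_r^\infty\mathrm e^{k(s-r)}|h_m(s)|\,ds=o(\mathrm e^{-kr}). \tag{19}$$

It remains to show that some $c_m$ is nonzero. We use a weighted estimate in the manner of Froese and Herbst [15].

*A weighted estimate.* Let $\beta\ge k$, let $z$ vanish for $r\le4/k$, and suppose that $y=\mathrm e^{\beta r}z\in H^2$. Then $\mathrm e^{\beta r}P_mz=(P_m+\beta^2)y-2\beta y'$. Squaring and integrating the cross term by parts,

$$\int\mathrm e^{2\beta r}|P_mz|^2dr\ge4\beta^2\int|y'|^2dr+\beta(4\nu^2-1)\int\frac{|y|^2}{r^3}dr\ge3\beta^2\int|y'|^2dr+4\beta\nu^2\int\frac{|y|^2}{r^3}dr .$$

The second step uses Hardy's inequality $\int|y|^2/r^2\le4\int|y'|^2$. Using it once more,

$$\int\frac{\mathrm e^{2\beta r}}{r^2}\Big(|z|^2+|z'|^2+\frac{\nu^2|z|^2}{r^2}\Big)dr\le C\int\mathrm e^{2\beta r}|P_mz|^2dr, \tag{20}$$

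with $C$ independent of $m$ and $\beta$.

*Conclusion.* Suppose that all $c_m$ vanish. Let $R\ge4/k$, and let $\zeta$ be a smooth cutoff equal to 0 for $r\le R$ and to 1 for $r\ge R+1$.

Assume that $\int_1^\infty\mathrm e^{2\beta_0r}n\,dr<\infty$ and that $\beta=\beta_0+\gamma>k$. By (17), this is true for $\beta_0$ slightly below $k$. By (18), (19) and Young's inequality, each $\mathrm e^{\beta r}\zeta v_m$ lies in $H^2$. Summing (20) over $m$ gives $\int_1^\infty\mathrm e^{2\beta r}r^{-2}n\,dr<\infty$. We may thus raise $\beta_0$ by $\gamma/2$ and repeat, so these integrals are finite for every $\beta$.

Now fix $R$ so large that the contribution of the $h_m$ from $r\ge R+1$ can be absorbed in the left side of the summed inequality (20). This choice does not depend on $\beta$, and it gives

$$\int_{R+1}^\infty\mathrm e^{2\beta r}r^{-2}n\,dr\le C\mathrm e^{2\beta(R+1)} .$$

Letting $\beta\to\infty$ shows that $\phi=0$ for $r>R+1$. But locally $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$, so unique continuation [16] forces $\phi\equiv0$, a contradiction. ∎

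### 5.4 Two Q-balls attract

**Lemma 4.** *Let $U^1,U^2$ be ground states of charges $q_1,q_2$ with the same frequency $\omega$, where $0<1-\omega^2<\kappa^2$. Then $E(q_1+q_2)<E(q_1)+E(q_2)$.*

The hypothesis says that the scalar tail has a longer range than the massive gauge field.

*Proof.* Use the gauge of Lemma 3, with

$$k<\gamma<\min(\kappa,2k),\qquad \max(\gamma/2,\,3k/4)<k'<k .$$

Centre $U^1$ at $(-L,0)$ and $U^2$ at $(L,0)$, with polar coordinates $(r_j,\theta_j)$. Rotate $U^j$ about its centre through an angle $s_j$. All estimates are uniform in these angles.

Call a quantity *negligible* if it is $o(L^{-1/2}\mathrm e^{-2kL})$ as $L\to\infty$. This includes any power of $L$ times $\mathrm e^{-2\gamma L}$, $\mathrm e^{-(2k'+\gamma/2)L}$ or $\mathrm e^{-2\sqrt2k'L}$.

*The trial state.* Let $\chi_j$ be a smooth cutoff equal to 1 for $r_j\le\frac32L-1$ and to 0 for $r_j\ge\frac32L$. On the support of each cutoff, the angle about the other centre has a smooth branch. We take $|\theta_1|<\pi/2$ and $|\theta_2-\pi|<\pi/2$ there, and set

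$$\Phi_1=\chi_1\mathrm e^{i\alpha_2\theta_2}\phi^1,\qquad\Phi_2=\chi_2\mathrm e^{i\alpha_1\theta_1}\phi^2 .$$

Define $Y$ by

$$\phi=\Phi_1+\mathrm e^{i\vartheta}\Phi_2,\qquad a=a^1+a^2,\qquad F=-\nabla a_0,\qquad \Pi=-i(\Omega+\tau)\phi,$$

where $a_0=a_0^1+a_0^2$ and $\Omega=\omega-a_0$. The constant $\tau$ is fixed by $\mathcal Q(Y)=q_1+q_2$.

Put $\delta=L^2\mathrm e^{-2k'L}$. By (17) and $r_1+r_2\ge2L$, we have $\tau=O(\delta)$. Likewise, both $d=\rho-\rho^1-\rho^2$ and $J-J^1-J^2$ are $O(\delta)$ in $L^{4/3}$. Since (11) is linear in $(F,b,J)$, it follows that $\|a_0[Y]-a_0\|_4=O(\delta)$. Equation (10) now gives

$$\mathcal E(\mathcal RY)-\omega(q_1+q_2)=S+O(\delta^2),\qquad
S=\int|D\phi|^2+V-\Omega^2u+\frac{b^2-|\nabla a_0|^2-2\kappa a_0b}{2e^2}. \tag{21}$$

The error $O(\delta^2)$ is negligible. Evaluated on $U^j$, the same integral equals $S_j=E(q_j)-\omega q_j$.

*Expansion of $S$.* The following contributions are negligible. We omit powers of $L$.

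- The cross terms of the gauge part are $O(\mathrm e^{-2\gamma L})$.
- The cutoffs change the terms containing a single $\Phi_j$ by $O(\mathrm e^{-3k'L})$.
- In those terms, the added phase cancels the other lump's Aharonov-Bohm potential. Its remaining fields $\tilde a$ and $a_0$ contribute $O(\mathrm e^{-2\gamma L})$, because $\gamma<2k'$.
- Both $\Phi_j$ are nonzero only in the lens $\frac12L\le r_1,r_2\le\frac32L$. There the quartic and sextic cross terms are $O(\mathrm e^{-3k'L})$.
- Dropping $\tilde a^j$ and $a_0^j$ from the quadratic cross term costs $O(\mathrm e^{-(2k'+\gamma/2)L})$.

With $\xi_j=\chi_j\mathrm e^{-i\alpha_j\theta_j}\phi^j$, what remains is

$$S=S_1+S_2+2\operatorname{Re}(\mathrm e^{i\vartheta}W)+\text{negligible},\qquad W=\int\nabla\bar\xi_1\cdot\nabla\xi_2+k^2\bar\xi_1\xi_2 . \tag{22}$$

*A lower bound on $|W|$.* Integrate by parts, moving the derivatives onto $\xi_1$ in the half-plane $x_1<0$ and onto $\xi_2$ in $x_1>0$. Where $\chi_1=1$ in the lens, $(k^2-\Delta)\xi_1=O(\mathrm e^{-(\gamma+k')r_1})$. Where $\chi_1\ne1$ and $x_1<0$, both distances exceed $\frac32L-1$. So the bulk term on the left is negligible, and by symmetry so is the one on the right.

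The boundary contribution from $|x_2|>L$ is $O(\mathrm e^{-2\sqrt2k'L})$. Up to a negligible error, $W$ therefore equals

$$B(s_1,s_2)=\int_{-L}^{L}\big(\partial_1\bar\xi_1\,\xi_2-\bar\xi_1\,\partial_1\xi_2\big)\Big|_{x_1=0}\,dx_2 .$$

Let $m_j$ and $c_j\ne0$ be supplied by Lemma 3. One Fourier coefficient of $B$ in $(s_1,s_2)$ is the same integral with $\xi_j$ replaced by

$$r_j^{-1/2}\,v^j_{m_j}(r_j)\,\mathrm e^{i(m_j-\alpha_j)\theta_j}.$$

Substitute $x_2=\sqrt L\,t$. For fixed $t$, we have $\theta_1\to0$, $\theta_2\to\pi$ and $r_j-L\to t^2/2$, while $r_j-L\ge t^2/3$ on the whole segment. By dominated convergence, the modulus of this coefficient is

$$\big(2\sqrt{\pi k}\,|c_1c_2|+o(1)\big)L^{-1/2}\mathrm e^{-2kL}.$$

For some angles $s_1,s_2$, $|B|$ is at least this large. Choose $\vartheta$ so that $\mathrm e^{i\vartheta}W=-|W|$. For large $L$, (21) and (22) give $\mathcal E(\mathcal RY)<E(q_1)+E(q_2)$. ∎

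### 5.5 A criterion for existence

**Lemma 5.** *Let $Q>0$, and suppose that $0<1-\omega^2<\kappa^2$ for all $\omega$ in an interval $[\omega_-,\omega_+]$. If*

$$E(Q+p)\ge E(Q)+\min(\omega_-p,\,\omega_+p)-o(|p|)\qquad(p\to0), \tag{23}$$

*then there is a stable Q-ball of charge $Q$, with frequency in $[\omega_-,\omega_+]$.*

*Proof.* First, whenever $E(Q)=E(q)+E(Q-q)$ with $q\ne0$, we have $E(q)<|q|$. Otherwise, for small $t>0$,

$$E(Q-t\operatorname{sgn}q)\le E(Q-q)+|q|-t=E(Q)-t,$$

contrary to (23). Taking $q=Q$ shows in particular that $E(Q)<Q$.

Suppose that (1) fails for some $Q_1,Q_2$. Lemma 1 then applies to both. With subadditivity, it gives ground states of charges $q_1,q_2$ such that

$$E(Q)=E(q_1)+E(q_2)+E(Q-q_1-q_2),\qquad E(q_1+q_2)=E(q_1)+E(q_2).$$

Let $\omega_1,\omega_2$ be their frequencies. By (16), $E(Q+p)\le E(Q)+\omega_jp+O(p^2)$, so (23) places both in $[\omega_-,\omega_+]$. Transferring a charge $p$ from one to the other gives $0\le(\omega_1-\omega_2)p+O(p^2)$, so $\omega_1=\omega_2$. This contradicts Lemma 4.

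Hence (1) holds, and the ground state that Lemma 1 provides at $Q$ must have $q=Q$. Its frequency lies in $[\omega_-,\omega_+]$ by (16) and (23). ∎

## 6. Maxwell-Chern-Simons Q-balls: Large charges

### 6.1 Rings

We need configurations with $\mathcal E<\mathcal Q$. As Pomponio and Ruiz did for the radial nonrelativistic model [17], we move a one-dimensional profile out to a large radius. We also let the winding number grow with the radius.

Take a real $f\in C_c^\infty(\mathbb R)$ and

$$\phi=\mathrm e^{in\theta}f(r-R),\qquad\Pi=-i\phi,\qquad F=0,\qquad a=\lambda K*\rho .$$

Put $m(x)=\int_{-\infty}^xf^2$ and $m_\infty=\int f^2$. As $R\to\infty$ with $n/R\to t$, we have $\mathcal Q/(2\pi R)\to2m_\infty$ and

$$\frac{\mathcal E-\mathcal Q}{2\pi R}\to I=\int\Big[f'^2+(2\lambda m-t)^2f^2-\frac12\Big(1-\frac{4e^2}{\kappa^2}\Big)f^4+\frac g3f^6\Big]dx .$$

The second term integrates to $j\lambda^2m_\infty^3/3$, with $j=1$ for $t=\lambda m_\infty$ and $j=4$ for $t=0$. For $f=\epsilon A\operatorname{sech}\epsilon x$, which can be approximated by profiles of compact support,

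$$I=\tfrac23\epsilon^3A^2\Big[1-\Big(1-\frac{4e^2}{\kappa^2}\Big)A^2+4j\lambda^2A^4\Big]+O(\epsilon^5).$$

The bracket is negative for some $A$ exactly when $1-4e^2/\kappa^2>4\sqrt j\,\lambda$. For $j=1$ this says $e<e_c$, and for $j=4$ it says $e<e_r$.

Thus $\eta<1$ whenever $e<e_c$. If $e<e_r$, there are rings without winding for which $\mathcal Q\to\infty$ and $\mathcal E/\mathcal Q$ tends to a limit below one.

### 6.2 Proof of Theorem 1(a)

We have $\omega_0\le\eta<1$, so $1-\eta^2\le3/(16g)<\kappa^2$. By subadditivity, $E(Q)/Q\to\eta$ as $Q\to\infty$. Choose $0<\omega_-<\eta<\omega_+<1$ with $1-\omega_-^2<\kappa^2$, and put

$$T_M(Q)=\omega_-Q+(\omega_+-\omega_-)M\tanh(Q/M).$$

The continuous function $E-T_M$ tends to infinity with $|Q|$, so it has a minimum at some $Q_M$.

As $M\to\infty$, $T_M(Q)\to\omega_+Q$ pointwise, and the minimum value tends to $-\infty$. Since $E-T_M\ge-\omega_+\max(Q,0)$, we get $Q_M\to\infty$.

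Because $T_M'\in[\omega_-,\omega_+]$, condition (23) holds at $Q_M$. Lemma 5 gives a stable Q-ball there, and Lemma 3 gives its regularity and decay. Letting $\omega_\pm\to\eta$ completes the proof. ∎

### 6.3 Proof of Theorem 1(b)

We adapt the Bogomol'nyi argument for self-dual Chern-Simons solitons [18,19] to a model that is not self-dual. Assume $\mathcal Q>0$, and put

$$s=\frac{\kappa+2}{4(\kappa+1)},\qquad c=\frac{s^2}{2e_c^2}.$$

Define $h(u)\ge0$ by $u=h+ch^2$, so that $h'(u)^2(1+4cu)=1$. Let $y=sh$ and $H=(e_c/e)^2h$. We claim that

$$\int|D\phi|^2\ge\int bH+\frac{|\nabla y|^2}{2e^2}. \tag{24}$$

By approximation in $X$, it suffices to treat smooth $a$ and $\phi\in C_c^\infty$. Where $f=|\phi|\ne0$, put $v=J/(2u)$. Then $|D\phi|^2=|\nabla f|^2+u|v|^2$ and $\operatorname{curl}v=-b$. The field $Hv$ extends smoothly across the zeros of $\phi$, and integrating its curl gives

$$\int bH\le\int|\nabla H|\,|v|\le\int u|v|^2+h'(u)^2|\nabla f|^2 .$$

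Also $|\nabla y|^2/(2e^2)\le4cu\,h'(u)^2|\nabla f|^2$. Adding the two bounds proves (24).

Next use $|\Pi|^2\ge(1-y)\rho-(1-y)^2u$, and test (4) against $y\in H^1$. With $z=\kappa y-e^2H=\kappa h/[2(\kappa+1)]$, this gives

$$\mathcal E-\mathcal Q\ge\int V-(1-y)^2u+\frac{|F+\nabla y|^2+(b-z)^2-z^2}{2e^2}\ge\int V-(1-sh)^2u-\frac{h^2}{2(\kappa+1)} .$$

Where $u>0$, put $x=h/u\in(0,1)$. Since $u-h=ch^2$, the last integrand equals

$$u^3\Big[\frac g3-x^2\Big(s^2+\frac c2-\frac{cx}{2(\kappa+1)}\Big)\Big].$$

For $\kappa\ge\frac12$, the subtracted expression is strictly increasing on $[0,1]$. Its value at $x=1$ is

$$s^2\Big(1+\frac1\kappa\Big)=\frac{(\kappa+2)^2}{16\kappa(\kappa+1)}\le\frac g3 .$$

Hence $\mathcal E>\mathcal Q$. As $E(Q)\le|Q|$, the infimum is not attained. ∎

### 6.4 Proof of Theorem 2

The idea is that removing a fixed charge from a large lump changes its energy almost linearly. If the slope were too close to one, the lump could lower its energy by emitting a small Q-ball.

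*The quadratic term.* Let $U$ have charge $Q>0$ and $\mathcal E(U)\le Q$. We show that $\Lambda_U\le\Lambda(Q)$ in (12).

From $Q\ge Q^2/(4N)+\int V$ and $Q^2/(4N)\ge Q-N$, we get $N\ge Q/4$ and $\int V\le N$. The latter says $\int u^3\le\mu\int u^2$. Together with $(\int u^2)^2\le N\int u^3$, it gives

$$\int u^2\le\mu N,\qquad\int u^3\le\mu^2N .$$

Split the convolution $K*u$ at distance $R=\sqrt{N/(\pi\mu)}$. Hölder's inequality gives

$$|K*u|\le\frac1{2\pi}\Big[(4\pi\sqrt R)^{2/3}\|u\|_3+\frac NR\Big]\le\frac{16^{1/3}+1}{2\pi}\sqrt{\pi\mu N}\le\sqrt{\mu N}.$$

Since $\kappa^2G$ is convolution with a probability density, $\kappa^2|K*Gu|\le\sqrt{\mu N}$ and $\kappa^2\int u\,Gu\le\mu N$. Substitution in (12) gives $\Lambda_U\le\Lambda(Q)$.

*The slope.* Write $\Theta(Q)$ for the left side of the inequality in (7). The hypothesis implies $q<Q$ and $E(q)<q$, so $E(Q')<Q'$ for $Q'$ near $Q$.

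Take $U$ of charge $Q'$ with $\mathcal E(U)\le E(Q')+\epsilon\le Q'$. For both signs, $E(Q')\le E(Q'\pm q)+E(q)$. With (12), this gives $|\sigma_U|\le\Theta(Q')+\epsilon/q$. Applying (12) again and letting $\epsilon\to0$,

$$E(Q)\le E(Q')+\Theta(Q')|Q-Q'|+\Lambda(Q')(Q-Q')^2 .$$

This implies (23) with $\omega_\pm=\pm\Theta(Q)$. Since $\kappa>1$, Lemma 5 applies.

*Small coupling.* A sufficiently wide smooth plateau with $u=3/(4g)$ and $\Pi=-i\omega_0\phi$ has ungauged energy below its charge $q$. With $F=0$ and $a=\lambda K*\rho$, the additional energy vanishes as $e\to0$. Hence (7) holds for small $e$ and all large $Q$.

*The parameters $(0.1,0.5,2)$.* Here $\lambda=0.005$ and $\mu=3$. Take

$$\phi=\sqrt2\,\mathrm e^{-r^2/2R^2},\qquad\Pi=-0.85\,i\phi,\qquad F=0,\qquad a=\lambda K*\rho,$$

with $N=2\pi R^2=100/1.7$, so that the charge is $q=100$. The terms of (3) are elementary:

$$\int|\Pi|^2=42.5,\qquad\int V=\tfrac{13}{18}N<42.484,\qquad\int|\nabla\phi|^2=2\pi,$$

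$$\int|a|^2u=\frac{(\lambda q)^2}{2\pi}\ln\frac43<0.012,\qquad\int\frac{b^2}{2e^2}=0.2125 .$$

Thus $E(100)<91.5$. For $Q\ge1400$,

$$\Theta(Q)<0.915+0.0075+\frac{101.5}{Q}\le0.995 .$$

This proves the last assertion. ∎

### 6.5 Proof of Theorem 3

Let $X_r\subset X$ be the closed subspace in which $\phi$ and $i\Pi$ are real and radial, $a=a_\theta(r)\hat\theta$ and $F=F_r(r)\hat r$. It is preserved by the gauge choice of Section 5.1 and by $\mathcal R$.

Choose $\omega_+<1$ above the limiting ratio $\mathcal E/\mathcal Q$ of the rings without winding, and put $T_M(Q)=\omega_+M\tanh(Q/M)$. We minimize $\mathcal E-T_M(\mathcal Q)$ over the configurations in $X_r$.

A minimizing sequence is bounded, so a subsequence converges weakly to a configuration $U$. Radial $H^1$ functions embed compactly in $L^4$ [20]. By (14), the remainder $U_n'$ therefore has energy at least $|\mathcal Q(U_n')|-o(1)$. Since $|T_M'|<1$, (13) shows that $U$ is a minimizer.

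The rings show that the minimum tends to $-\infty$ as $M\to\infty$. Thus $\mathcal Q(U)\to\infty$, and $\mathcal E(U)<\omega_+\mathcal Q(U)$ for large $M$.

Multiplying $\phi$ and $\Pi$ by the sign of $\phi$, we may assume $\phi\ge0$. The proof of Lemma 2 applies with variations in $X_r$. These suffice because each equation in (15) has the symmetry of the field being varied. So $U$ solves (15) with $\omega=T_M'(\mathcal Q(U))\in(0,\omega_+]$. Lemma 3 gives smoothness and decay, and the strong maximum principle gives $f>0$.

To prove (8), integrate (4) over a disc:

$$\frac{\lambda q(r)}{2\pi r}=a_\theta+\frac{F_r}\kappa .$$

Multiply by $\ell\rho$, where $\ell=\min(r,1)$, and integrate over the plane. In the last term, eliminate $\rho$ by (4). Integration by parts then gives

$$\frac\lambda{4\pi}\int_1^\infty\frac{q^2}{r^2}dr=\int\ell a_\theta\rho+\frac1{e^2}\int\ell F_rb+\frac\pi{\kappa e^2}\int_1^\infty F_r^2\,dr .$$

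Since $|a_\theta\rho|\le|\Pi|^2+a_\theta^2f^2$, the first two terms on the right sum to at most $\mathcal E$. The third is at most $\mathcal E/\kappa$. This is (8). ∎

Inequality (8) shows what does come to an end within the ansatz. Suppose that $\mathcal E<Q$, and that $q(r)\ge Q/2$ for all $r\ge R$, where $R\ge1$. Then

$$R\ge\frac{e^2Q}{16\pi(\kappa+1)},\qquad\frac Q{\pi R^2}\le\frac{256\pi(\kappa+1)^2}{e^4Q}.$$

A family of such solutions whose mean density $Q/(\pi R^2)$ stays above a fixed value must therefore stop at a charge of order at most $e^{-4}$. The endpoints reported in [7], about 43000 at $e=0.1$ and 650000 at $e=0.05$, are consistent with this scaling. The solutions of Theorem 3 reach larger charges by having radii that grow at least linearly with $Q$.

## 7. Conclusions

For $g$ and $\kappa$ as in Theorem 1(b), MCS theory has stable Q-balls precisely when $\kappa/e^2>4(1+1/\kappa)$, and their charges are then unbounded. At the main parameter values of [6], every charge from 1400 upward is carried by a stable Q-ball, and the symmetric ansatz also contains solutions of unbounded charge. The endpoint found numerically is thus not a maximal charge, either of the theory or of the ansatz.

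Several questions remain. We have not determined the shape of the large ground states. Since their flux is proportional to their charge, we expect them to contain vortices. We have not shown that the solutions of Theorem 3 are connected to the computed branch, or that they are stable against perturbations that break the symmetry. We also do not know whether the set of stable charges has gaps near $e_c$. Finally, for $16g\kappa^2\le3$ the gauge field may have a longer range than the scalar tail, and a true maximal charge is not excluded there.
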